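\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Wbar}{\overline{W}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Multi-Apartment Rent Division by Sharing a Surplus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negotiated envy-freeness is a fairness criterion for roommates who must select one of several apartments and divide its rooms and rent. Procaccia, Schiffer and Zhang proved that the criterion can always be met, and that the minimum of polynomially many linear objectives can be maximized subject to it in polynomial time. We give a short, self-contained proof of both statements from one price formula. Each player receives her average utility under envy-free prices, plus a share of the amount by which the best apartment's welfare exceeds the average. Every choice of shares gives a negotiated envy-free solution, and every attainable utility vector arises in this way.
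\end{abstract}

\section{Introduction}

Roommates who have settled on an apartment can always divide its rooms and rent so that nobody envies anybody else, provided that utility is value minus price \citep{Sven83}. They can also select efficiently among such divisions, for instance to make the worst-off roommate as happy as possible \citep{GMPZ17}.

\citet{PSZ25} extended this theory to a group that is still comparing apartments. Their criterion, \emph{negotiated envy-freeness}, starts from envy-free prices in every apartment. The players may then move rent around, keeping each player's total over all apartments fixed, and they must end up agreeing on a favorite apartment. A small instance shows how much freedom this leaves.

\begin{example}
Two players compare two apartments, each with rent $200$ and two identical rooms. Their values for a room are as follows.
\begin{center}
\begin{tabular}{c|cc}
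 & apartment 1 & apartment 2\\ \hline
player 1 & 160 & 40\\
player 2 & 80 & 120
\end{tabular}
\end{center}
\end{example}

Envy-freeness forces every price to be $100$, so player 1 has utilities $(60,-60)$ in the two apartments and player 2 has $(-20,20)$. Each player averages $0$, and moving rent around preserves this. A player's favorite apartment therefore gives her at least $0$. The total utility is $40$ in apartment 1 and $-40$ in apartment 2, so the players can only agree on apartment 1, where there is a surplus of $40$ to divide. Any division $s_1+s_2=40$ with $s_1,s_2\ge0$ is possible: give player $i$ the utilities $(s_i,-s_i)$. We show that every instance behaves in this way.

\subsection{Our Contributions}

We reprove, in full generality, the main result of \citet{PSZ25}: negotiated envy-free solutions exist, and one can optimize over them in polynomial time (Theorems 4.8 and 4.9 in their arXiv version, whose numbering we use). These are Theorems~\ref{thm:exist} and~\ref{thm:opt} below.

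The original proof has several parts. A two-stage construction of prices gives existence. One lemma identifies the apartments on which the players can agree (their Lemma 4.2). Another uses the second welfare theorem to carry a solution from one optimal assignment to another (their Lemma 4.10). Finally, a linear program searches over two coupled price matrices.

We instead write down the negotiated prices in closed form, as a function of envy-free starting prices and a vector of surplus shares. Summing the formula over players and averaging it over apartments shows that it is a solution. The same two operations, applied to an arbitrary solution, show that the formula misses no utility vector. The starting prices and the shares are chosen independently, so no constraint coupling the apartments remains. The only outside results we use are that maximum-weight bipartite matching \citep{Kuhn55} and linear programming \citep{Kha79} are solvable in polynomial time.

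The formula also yields the existence of \emph{strong} negotiated envy-free solutions in a few lines, replacing the iterative rebalancing algorithm of the original paper.

\subsection{Related Work}

The model, the definitions and the statements being reproved are due to \citet{PSZ25}, and we know of no other proof of their theorem. The solution built in their existence proof is our formula with equal shares. The new observation is that letting the shares vary exhausts the attainable utilities. Combining a matching with a linear program is their approach, and that of \citet{GMPZ17} before them. Our Lemma~\ref{lem:all} uses the usual summation argument behind the welfare theorems, which also appears in both papers. Lemma~\ref{lem:ef} is classical, and its longest-path proof follows \citet{Ara95} and \citet{HS19}.

Granting each player a benchmark and then dividing what remains is an old idea, found in Knaster's procedure \citep{Ste48}. For public decisions with money, average utility over the alternatives is a standard benchmark \citep{Dub77,Mou85}. In the two-player mechanism of \citet{EN22}, for example, one player obtains her average utility and the other takes the whole surplus.

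\section{Model}

There are $n$ players and $m$ apartments. Apartment $j$ has $n$ rooms and rent $R_j$, and player $i$ has value $V_i(r)$ for room $r$. \citet{PSZ25} take the values to be nonnegative and normalized; our theorems need neither assumption. For running times, the input is rational and its bit length counts toward its size.

An \emph{assignment} $A=(A_1,\dots,A_m)$ consists of a bijection $A_j$ from the players to the rooms of each apartment $j$. A \emph{price matrix} $P$ gives each room a real price, possibly negative, so that the prices in apartment $j$ sum to $R_j$. A \emph{solution} $(A,P,j^*)$ also names a chosen apartment. Player $i$'s utility in apartment $j$ is $U_i(A_j,P)=V_i(A_j(i))-P(A_j(i))$, and the \emph{utility vector} of a solution is $(U_i(A_{j^*},P))_{i\in[n]}$. The \emph{welfare} of $A_j$ is $W(A_j)=\sum_i V_i(A_j(i))-R_j$. Thus, the prices in apartment $j$ sum to $R_j$ exactly when
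\begin{equation}\label{eq:sum}
\sum_i U_i(A_j,P)=W(A_j).
\end{equation}
The pair $(A,Q)$, with $Q$ a price matrix, is \emph{individually envy-free} if
\begin{equation}\label{eq:ef}
U_i(A_j,Q)\ge V_i(r)-Q(r)\qquad\text{for all $i$, $j$ and all rooms $r$ of apartment $j$.}
\end{equation}
The following single-apartment fact is standard. We include its proof in Appendix~\ref{app:ef}.

\begin{lemma}\label{lem:ef}
If every $A_j$ maximizes welfare in its apartment, then the price matrices $Q$ satisfying \eqref{eq:ef} form a nonempty bounded polyhedron.
\end{lemma}

\section{Negotiated Envy-Freeness}

\subsection{Definition and Motivation}

\begin{definition}[\citealp{PSZ25}]
A solution $(A,P,j^*)$ is \textbf{negotiated envy-free} if both of the following hold.
\begin{enumerate}
\item \emph{Consensus:} $U_i(A_{j^*},P)\ge U_i(A_j,P)$ for all $i$ and $j$.
\item There is a price matrix $Q$, called a \emph{witness}, such that $(A,Q)$ is individually envy-free and $\sum_j P(A_j(i))=\sum_j Q(A_j(i))$ for all $i$.
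\end{enumerate}
\end{definition}

The last equation says that each player's utility, averaged over the apartments, is the same under $P$ as under $Q$. This suggests measuring utilities from that average.

From now on, fix an assignment $A$ that maximizes welfare in every apartment. Write $W_j=W(A_j)$ and $\Wbar=\frac1m\sum_j W_j$, and number the apartments so that $W_1$ is largest. We call $W_1-\Wbar\ge0$ the \emph{surplus}. Let $\cQ$ be the polyhedron of Lemma~\ref{lem:ef}, and let $\Delta=\{\lambda\in\mathbb{R}^n_{\ge0}:\sum_i\lambda_i=1\}$ be the set of \emph{shares}. For $Q\in\cQ$, put
\[
a_i(Q)=\frac1m\sum_j U_i(A_j,Q),\qquad\text{so that }\sum_i a_i(Q)=\Wbar\text{ by \eqref{eq:sum}.}
\]
For $Q\in\cQ$ and $\lambda\in\Delta$, let $P_{Q,\lambda}$ charge $V_i(A_j(i))-a_i(Q)-\lambda_i(W_j-\Wbar)$ for room $A_j(i)$. In other words,
\begin{equation}\label{eq:formula}
\boxed{\,U_i(A_j,P_{Q,\lambda})=a_i(Q)+\lambda_i\,(W_j-\Wbar).\,}
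\end{equation}

\subsection{Existence of Negotiated Envy-Freeness}

\begin{thm}\label{thm:exist}
For every $Q\in\cQ$ and $\lambda\in\Delta$, the triple $(A,P_{Q,\lambda},1)$ is a negotiated envy-free solution with witness $Q$. In particular, every instance has a negotiated envy-free solution.
\end{thm}

\begin{proof}
Summing \eqref{eq:formula} over $i$ gives $W_j$, so $P_{Q,\lambda}$ is a price matrix by \eqref{eq:sum}. Averaging \eqref{eq:formula} over $j$ gives $a_i(Q)$, so $Q$ is a witness. Since $\lambda_i\ge0$, the right side of \eqref{eq:formula} is largest at $j=1$, which is consensus. Finally, $\cQ$ is nonempty by Lemma~\ref{lem:ef}.
\end{proof}

\subsection{Polynomial-Time Optimization}

We turn to the main theorem. Maximin, for example, is the case $t=n$ and $f_q(x)=x_q$.

\begin{thm}\label{thm:opt}
Let $f_1,\dots,f_t$ be linear functions of the utility vector, with $t$ polynomial in $n$ and $m$. One can compute in polynomial time a negotiated envy-free solution whose utility vector $x$ maximizes $\min_{q\in[t]}f_q(x)$ among all negotiated envy-free solutions.
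\end{thm}

The theorem compares solutions with all possible assignments and chosen apartments. The key lemma says that those of Theorem~\ref{thm:exist} already produce every utility vector.

\begin{lemma}\label{lem:all}
The utility vector of any negotiated envy-free solution equals $a(Q)+(W_1-\Wbar)\lambda$ for some $Q\in\cQ$ and $\lambda\in\Delta$.
\end{lemma}

\begin{proof}
Let $(B,P,j^*)$ be such a solution, with witness $Q$ and utility vector $x$. As $(B,Q)$ is individually envy-free, $U_i(B_j,Q)\ge U_i(A_j,Q)$ for all $i,j$. Summed over $i$, this reads $W(B_j)\ge W_j$, which cannot be strict. All these inequalities are therefore equalities. Hence $W(B_j)=W_j$, the pair $(A,Q)$ satisfies \eqref{eq:ef} just as $(B,Q)$ does, and $\frac1m\sum_jU_i(B_j,P)=\frac1m\sum_jU_i(B_j,Q)=a_i(Q)$.

Consensus says that $x_i\ge U_i(B_j,P)$ for all $i,j$. Averaging over $j$ gives $x_i\ge a_i(Q)$. Summing over $i$ gives $\sum_ix_i=W_{j^*}\ge W_j$ for all $j$, so $\sum_ix_i=W_1$. Thus $x-a(Q)$ is a nonnegative vector with sum $W_1-\Wbar$, and so it equals $(W_1-\Wbar)\lambda$ for some $\lambda\in\Delta$.
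\end{proof}

\begin{algorithm}[ht]
\caption{Optimal negotiated envy-free solution}\label{alg}
\begin{algorithmic}[1]
\State Find each $A_j$ by maximum-weight matching, and renumber so that $W_1$ is largest.
\State Maximize $Z$ subject to $Q\in\cQ$, $\lambda\in\Delta$, and $Z\le f_q\bigl(a(Q)+(W_1-\Wbar)\lambda\bigr)$ for all $q\in[t]$.
\State \Return $(A,P_{Q,\lambda},1)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Run Algorithm~\ref{alg}. Since $a(Q)$ is affine in $Q$, step 2 is a linear program with $mn+n+1$ variables and $O(mn^2+t)$ constraints. It has an optimum because $\cQ\times\Delta$ is nonempty and compact. By Theorem~\ref{thm:exist}, the output is negotiated envy-free, and its utility vector is $a(Q)+(W_1-\Wbar)\lambda$. By Lemma~\ref{lem:all}, every competing utility vector is also of this form, so none has a larger objective value.
\end{proof}

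\subsection{Strong Negotiated Envy-Freeness}

The main proof is now complete, and we record one by-product. The strong variant of \citet[Definition G.3]{PSZ25} caps what a player may gain in the chosen apartment. Written in terms of utilities, it asks for a witness $Q$ such that $U_i(A_{j^*},P)\le b_i$ for every $i$. Here $b_i$ is the mean of $U_i(A_j,Q)$ over $j\in S_i\cup\{j^*\}$, and $S_i=\{j:U_i(A_j,Q)>U_i(A_{j^*},Q)\}$. A suitable choice of shares meets these caps (see Appendix~\ref{app:strong}).

\begin{cor}\label{cor:strong}
For every $Q\in\cQ$ there is a $\lambda\in\Delta$ such that $(A,P_{Q,\lambda},1)$ is strong negotiated envy-free.
\end{cor}

\section{Discussion}

\subsection{Limitations}

Our algorithm still calls a linear programming solver. Something of this power is needed, because Theorem~\ref{thm:opt} includes solving arbitrary matrix games. Indeed, with two apartments of rents $n-1$ and $n+1$ and all values equal to $1$, we have $a(Q)=0$ and surplus $1$, so the attainable utility vectors are exactly $\Delta$.

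Corollary~\ref{cor:strong} recovers only the existence part of Theorem G.4 of \citet{PSZ25}. The caps $b_i$ are not linear in $Q$, and we make no claim about optimizing under them. We also do not revisit that paper's results on universal envy-freeness.

\subsection{Extensions}

Theorem~\ref{thm:exist} and Lemma~\ref{lem:all} do not mention the objective. They identify the set of attainable utility vectors as the polytope $a(\cQ)+(W_1-\Wbar)\Delta$, so they apply to nonlinear objectives as well. Moreover, $\cQ$ is a product of $m$ single-apartment polytopes. For a single linear objective, one can therefore optimize the envy-free prices in each apartment separately and give the whole surplus to a player with the largest coefficient.

\appendix

\section{Proof of Lemma~\ref{lem:ef}}\label{app:ef}

\begin{proof}
Treat each apartment $j$ separately. Its envy constraints are the linear inequalities
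\begin{equation}\label{eq:arc}
Q(r)\ge Q(A_j(i))+V_i(r)-V_i(A_j(i)).
\end{equation}
They bound the difference between any two prices, and the sum of the prices is fixed, so the polyhedron is bounded.

To find a point in it, draw an arc of weight $V_i(r)-V_i(A_j(i))$ from each room $A_j(i)$ to each room $r$ of the apartment. The weight of a cycle is the change in welfare when its occupants each move one step along it, so no cycle has positive weight. We may therefore let $Q(r)$ be the maximum weight of a walk ending at $r$. Appending an arc to a walk gives \eqref{eq:arc}, and adding a common constant to the prices makes them sum to $R_j$.
\end{proof}

\section{Proof of Corollary~\ref{cor:strong}}\label{app:strong}

\begin{proof}
Take $j^*=1$ and write $a=a(Q)$. The mean $b_i$ is at least $U_i(A_1,Q)$, and the terms left out of that mean are at most $U_i(A_1,Q)$. Hence $b_i\ge a_i$, and by \eqref{eq:sum}, $\sum_i(b_i-a_i)\ge W_1-\Wbar$. Choose $\lambda\in\Delta$ proportional to $b-a$; if $b=a$, the surplus is zero and any $\lambda$ will do. Then $a_i+\lambda_i(W_1-\Wbar)\le b_i$ for all $i$, and Theorem~\ref{thm:exist} gives the remaining conditions.
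\end{proof}

\end{document}
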